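\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[left=2cm,right=2cm,top=3cm,bottom=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\br}{\mathfrak{b}}
\newcommand{\Lcal}{\mathcal{L}}
\newcommand{\Tcal}{\mathcal{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\defn}[1]{\textbf{#1}}

\title{Undecidability of unknotting for surfaces of bounded bridge number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that no algorithm decides whether a smooth surface in $S^4$ is unknotted, even if the surface has genus $18$ and is given by a $52$-bridge tri-plane diagram. It follows from the construction that neither the bridge number nor the Kirby-Thompson invariant of a knotted surface is computable. The bound on bridge number comes from hiding an arbitrary word in the motion of a perturbation. The same device shows that the spin of a minimal genus Heegaard splitting need not be a minimal genus trisection.
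\end{abstract}

\section{Introduction}

Haken \cite{Haken} gave an algorithm that recognizes the unknot in $S^3$. Nabutovsky and Weinberger \cite{NW} proved that there is no such algorithm for $n$-spheres in $S^{n+2}$ when $n\geq 3$. This paper concerns the remaining case of surfaces in $S^4$. The bridge trisections of Meier and Zupan \cite{MZ17} give the problem a convenient finite input, a tri-plane diagram, and a measure of complexity, the \defn{bridge number} $\br(S)$. Surfaces with $\br(S)\leq 3$ are unknotted \cite{MZ17}, and Lewis-Monkman \cite{LM} has partially classified $4$-bridge trisections. One might hope that unknottedness can be decided for each fixed bridge number.

Several results point the other way. Lishak and Nabutovsky \cite{LN} showed that trivial $2$-knots can be extremely hard to untie. Gonz\'alez-Acu\~na, Gordon and Simon \cite{GGS} proved that one cannot decide whether the group of a surface in $S^4$ is cyclic. Together with a theorem of Conway and Powell \cite{CP}, this rules out an algorithm for \emph{topological} unknottedness of arbitrary surfaces. That argument does not decide smooth unknottedness, and it says nothing about bridge number. Recently Dunfield, Kegel, Li and Ren \cite{DKLR} proved that the trisection genus and the Kirby-Thompson invariant of a closed $4$-manifold are uncomputable. We show:

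\begin{theorem}\label{thm_main}
Fix $g\geq 18$. There is no algorithm that takes a $(2g+16)$-bridge tri-plane diagram of a connected orientable surface $S\subset S^4$ of genus $g$ and decides whether $S$ is smoothly unknotted. The same holds for topological unknottedness.
\end{theorem}

\begin{proof}
This is Corollary \ref{cor_unknot}.
\end{proof}

Blair, Campisi, Taylor and Tomova \cite{BCTT} used the pants complex to define the Kirby-Thompson invariant $\Lcal(S)$ of a surface. Aranda, Pongtanapaisan, Taylor and Zhang \cite{APTZ} bounded it for spun knots and evaluated it for the spun trefoil. No general procedure of this kind can exist.

\begin{theorem}\label{thm_invariants}
No algorithm decides whether the surface given by a $52$-bridge tri-plane diagram has $\br(S)=37$. No algorithm decides whether the surface given by a $54$-bridge tri-plane diagram has $\Lcal(S)=0$.
\end{theorem}

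\begin{proof}
See Corollaries \ref{cor_bridge} and \ref{cor_KT}.
\end{proof}

Our control of the bridge number resembles an idea in \cite[Section 4]{APTZ}. There, the perturbations in the trisection of a spun knot are enclosed by \emph{sensor curves}. Collapsing the disks bounded by these curves gives a sphere with fewer punctures, and paths in its pants complex lift back to the trisection surface. Our construction can be described by a similar collapse, lifting braids in which the collapsed disks themselves move. Such a disk can travel along any word in the meridians without changing the link or its number of bridges. This gives the following theorem, which extends the $(3n-2;n)$-bridge trisection of a spun $n$-bridge knot from \cite{MZ17}.

\newtheorem*{thmribbon}{Theorem \ref{thm_ribbon}}
\begin{thmribbon}
A surface obtained from the trivial link of $n$ spheres by attaching $m$ tubes has an $(n+2m;n)$-bridge trisection. A tri-plane diagram for it can be computed from the words and signs of the tubes.
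\end{thmribbon}

We apply this to surfaces in which only the words of the tubes vary. As in Markov's theorem for $4$-manifolds \cite{Markov}, we encode a word problem in the manner of Adian and Rabin (see \cite[Section IV.4]{LS}), and arrange that a collapse of the group is realized by an isotopy.

The same device applies to trisections of $4$-manifolds. Meier \cite{Meier} constructed a genus $3g$ trisection of the spin $S(M)$ from a genus $g$ Heegaard splitting of a closed $3$-manifold $M$. It is minimal when $g$ is the rank of $\pi_1(M)$, which leaves open whether a minimal splitting always spins to a minimal trisection. It does not.

\begin{theorem}\label{thm_spun}
For every $k\geq 1$ there are infinitely many closed orientable $3$-manifolds $M$ of Heegaard genus $3k$ such that $S(M)$ has trisection genus $6k$.
\end{theorem}

\begin{proof}
This is Corollary \ref{cor_spun}.
\end{proof}

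Our methods do not reach small genus. In particular, they do not decide whether the unknotted $2$-sphere can be recognized.

\section{Preliminaries}

We collect here what we need about tubes, bridge trisections and the invariant $\Lcal$. Details can be found in \cite{Kamada,MZ17,BCTT}. Surfaces in $S^4$ are smooth and closed, and the \defn{group} of $S$ is $\pi_1(S^4\setminus S)$.

\subsection{Tubes}

A connected orientable surface is \defn{unknotted} if it bounds a handlebody. A connected non-orientable surface is \defn{unknotted} if it is a connected sum of copies of the two standard projective planes $P_+$ and $P_-$. In both cases the group is cyclic.

Let $S$ be an oriented surface, possibly disconnected. A \defn{cord} is an arc meeting $S$ only in its endpoints. To attach a \defn{tube}, thicken a cord to a copy of $D^2\times I$ meeting $S$ in $D^2\times\partial I$, and replace these two disks by $\partial D^2\times I$. The \defn{sign} of the tube is $+1$ if the orientation of $S$ extends over it and $-1$ otherwise.

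Fix a path from the basepoint to each component $S_i$ of $S$. These paths determine meridians $x_i$. They also close up a cord from $S_j$ to $S_i$ to a loop $u$, which we call the \defn{word} of the cord. A tube with word $u$ and sign $\sigma$ changes the group by adding the relation
\begin{equation}\label{eq_tube}
x_j=u\,x_i^{\sigma}\,u^{-1}.
\end{equation}

\begin{lemma}[{Hosokawa-Kawauchi \cite{HK}, Boyle \cite{Boyle}; see \cite{Kamada}}]\label{lem_tubes}
Let $S$ be an oriented surface.
\begin{enumerate}
\item Up to isotopy, the result of attaching disjoint tubes to $S$ depends only on their signs and the homotopy classes of their cords. During a homotopy the interior of a cord misses $S$ and its ends may move on $S$.
\item If $S$ is connected and unknotted, then so is the result of attaching any tubes to $S$.
\end{enumerate}
\end{lemma}

Part 1 holds because homotopic systems of arcs in a $4$-manifold are isotopic, and the two thickenings of a cord are distinguished by their signs. In Part 2 the group is generated by a meridian, so each cord is homotopic to a short one.

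Write $O=O_1\cup\dots\cup O_n$ for the trivial link of $n$ oriented spheres. It meets the equator $S^3$ in an unlink $U=U_1\cup\dots\cup U_n$, and both complements have free fundamental group on the meridians. By Lemma \ref{lem_tubes}, a finite list of relations of the form \eqref{eq_tube} in this free group determines a surface, obtained by attaching one tube to $O$ for each relation.

\subsection{Bridge trisections}

A \defn{$(b;c_1,c_2,c_3)$-bridge trisection} is recorded by three trivial $b$-strand tangles with a common boundary sphere $\Sigma$, whose pairwise unions are unlinks with $c_1$, $c_2$ and $c_3$ components. A \defn{tri-plane diagram} consists of diagrams of the three tangles. We write $(b;c)$ when each $c_i$ equals $c$. The bridge number $\br(S)$ is the least $b$ over all bridge trisections of $S$. We use two facts from \cite{MZ17}:
\begin{equation}\label{eq_chi}
\chi(S)=c_1+c_2+c_3-b,
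\end{equation}
and for each $i$ the group of $S$ is generated by $c_i$ meridians.

Suppose that $U$ is an unlink with a collection of bands $v$, and that resolving the bands gives an unlink $U_v$. Capping both ends of the resulting cobordism with trivial disks gives a closed surface $S(U,v)$.

\begin{lemma}[{Meier-Zupan \cite[Section 3]{MZ17}}]\label{lem_banded}
Let $U=T_+\cup_\Sigma T_-$ be a $b$-bridge splitting. Suppose that each band of $v$ has the form $\alpha\times[-\eps,\eps]$ for an arc $\alpha\subset\Sigma$ joining two punctures. Suppose also that these arcs, together with a complete collection of shadow arcs for $T_-$, form a disjoint union of embedded arcs in $\Sigma$. Then $T_+$, $T_-$ and the tangle obtained from $T_-$ by resolving $v$ give a $(b;|U|,b-|v|,|U_v|)$-bridge trisection of $S(U,v)$.
\end{lemma}

\subsection{The Kirby-Thompson invariant}

Let $\Tcal$ be a bridge trisection with tangles $T_{12},T_{23},T_{13}$. Let $\mathcal{D}_{ij}$ be the set of pants decompositions of $\Sigma$ in which every curve bounds a disk meeting $T_{ij}$ at most once. Distances $d$ are measured in the pants graph. There, an edge replaces one curve by another that meets it twice. An \defn{efficient pair} $(p^i_{ij},p^i_{ik})$ is a pair realizing the distance from $\mathcal{D}_{ij}$ to $\mathcal{D}_{ik}$. This distance equals $b-c_i$ by \cite[Lemma 5.6]{BCTT}. The number $\Lcal(\Tcal)$ is the minimum of
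\[
d(p^1_{12},p^2_{12})+d(p^2_{23},p^3_{23})+d(p^1_{13},p^3_{13})
\]
over all choices of three efficient pairs. Finally, $\Lcal(S)$ is the minimum of $\Lcal(\Tcal)$ over the bridge trisections of $S$ with $\br(S)$ bridges.

\begin{theorem}[\cite{BCTT}]\label{thm_BCTT}
If a connected surface has a bridge trisection with $\Lcal(\Tcal)=0$, then it is unknotted.
\end{theorem}

\section{Bridge trisections of tubed surfaces}\label{sec_ribbon}

The goal of this section is to attach an arbitrary tube at the cost of two bridges. Write $S^3=\mathbb{R}^3\cup\{\infty\}$, and let $\Sigma$ be the horizontal sphere at height $0$.

\subsection{A tube between a maximum and a minimum}

After a band $v$ has been resolved, the same rectangle is a band for the new link, attached along its other two sides. We call this the \defn{dual band}. A saddle along $v$, followed by a saddle along its dual, is the movie of a tube whose cord is the core of $v$.

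Let $\Delta\subset\Sigma$ be a rectangle with corners $q_1,q_2,q_3,q_4$ in cyclic order, and let $Q=\Delta\times[-\eps,\eps]$. We call $Q$ a \defn{box} for a link $U$ if $U\cap Q$ consists of the following two arcs.
\begin{itemize}
\item The arc $\ell$ consists of the vertical edges over $q_1$ and $q_4$ and the top edge joining them. The link continues downward from both ends of $\ell$.
\item The arc $\ell'$ consists of the vertical edges over $q_2$ and $q_3$ and the bottom edge joining them. The link continues upward from both ends of $\ell'$.
\end{itemize}
After a small perturbation, $\ell$ contains one maximum of $U$ and $\ell'$ contains one minimum. The faces of $Q$ over $q_1q_2$ and $q_3q_4$ are bands for $U$. Call them $v$ and $v'$.

\begin{lemma}\label{lem_box}
After $v$ is resolved, the band $v'$ is isotopic to the dual of $v$ inside a ball neighborhood of $Q$. Thus the two bands form a tube with cord $q_1q_2$, and resolving both returns a link isotopic to $U$.
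\end{lemma}

\begin{proof}
After resolving $v$, the link meets $Q$ in two arcs. One consists of the vertical edge over $q_4$ and the top edges $q_4q_1$ and $q_1q_2$. The other consists of the vertical edge over $q_3$ and the bottom edges $q_3q_2$ and $q_2q_1$.

We first move the core of $v'$ through straight segments in $Q$. Inside the face $v'$, slide it to the diagonal from the top of $q_4$ to the bottom of $q_3$. Translate this diagonal parallel to $q_4q_1$ until it joins the top of $q_1$ to the bottom of $q_2$. Then slide it, inside the face $v$, to a vertical segment. Each of these segments meets the link only in its endpoints, and the last is a core of the dual band. Hence $v'$ is isotopic to the dual band with some number $k$ of half twists inserted.

Resolving the dual band restores the tangle $\ell\cup\ell'$. Resolving $v'$ instead gives one arc in the bottom face of $Q$, joining $q_1$ to $q_4$, and one in the top face, joining $q_2$ to $q_3$. These two tangles are isotopic relative to their endpoints, since both can be pushed across faces of $Q$ onto the bottom edge $q_1q_4$ and the top edge $q_2q_3$. If $k$ were odd, they would pair their endpoints differently. If $k$ were even and nonzero, the linking of their two arcs would differ by $k/2$. Therefore $k=0$.
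\end{proof}

\subsection{Moving the sensor disks}

\begin{theorem}\label{thm_ribbon}
A surface obtained from the trivial link of $n$ spheres by attaching $m$ tubes has an $(n+2m;n)$-bridge trisection. A tri-plane diagram for it can be computed from the words and signs of the tubes.
\end{theorem}

\begin{proof}
We place $U$ in $(n+2m)$-bridge position, with one box for each tube.

\textbf{Step 1: The maxima.} Suppose that $m_j$ of the cords start on $O_j$. Draw the components of $U$ in distinct parallel vertical planes. Give $U_j$ a row of $m_j+1$ bridges below $\Sigma$, with collinear shadows. Join consecutive ones by $m_j$ short bridges of height $\eps$, and join the two outermost punctures by a tall bridge. We take the tall bridges to be vertical between heights $0$ and $2$. So far there are $n+m$ bridges.

Assign a short bridge of $U_j$ to each cord starting on $O_j$. Its shadow will be the side $q_1q_4$ of a thin rectangle $\Delta\subset\Sigma$. Choose these rectangles to be disjoint.

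\textbf{Step 2: The words.} Consider a cord from $O_j$ to $O_i$, with word $u$ and rectangle $\Delta$. Choose an arc $\gamma$ that starts on the tall bridge of $U_i$ just below height $2$, descends monotonically to height $1$, and then drops vertically to the midpoint of $q_2q_3$. Extending $\gamma$ across $\Delta$ to the short bridge gives a cord between $O_j$ and $O_i$.

Between heights $1$ and $2$, the link is a union of $2n$ vertical strands. The projection of $\gamma$ may therefore be any path with the given ends in a plane with $2n$ punctures. Loops around these punctures generate $\pi_1(S^3\setminus U)$, so we may choose $\gamma$ to give the word $u$. Do this for each tube. After a small perturbation, the $m$ descending arcs are disjoint.

\textbf{Step 3: The minima.} Push a thin finger of $U_i$ down along each $\gamma$, so that its two legs cross $\Sigma$ at $q_2$ and $q_3$ and its tip lies at height $-\eps$. This is an isotopy of $U$. In each level sphere that the finger crosses, its legs are enclosed by a small sensor curve. Collapsing the disk bounded by that curve recovers the point of $\gamma$ at that level. Thus the words determine a braid on the collapsed spheres, and the fingers are a lift of this braid.

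However long $\gamma$ is, its finger adds just one maximum above $\Sigma$ and one minimum below $\Sigma$. Every critical point of $U$ above $\Sigma$ is a maximum, and every one below is a minimum. So $\Sigma$ is an $(n+2m)$-bridge sphere for $U$, and each $\Delta\times[-\eps,\eps]$ is a box.

A half twist in a finger reverses the direction in which $U$ runs along its tip. We use this freedom to make the band over $q_1q_2$ coherent with the orientation of $U$ exactly when the sign of the tube is $+1$.

\textbf{Step 4: The trisection.} Take the two bands in each box. By Lemma \ref{lem_box}, resolving all $2m$ bands gives an $n$-component unlink, and the closed surface they determine is $O$ with $m$ tubes attached. Retracting the fingers shows that these tubes have the prescribed words and signs. By Lemma \ref{lem_tubes}, we have constructed the given surface.

It remains to check the hypothesis of Lemma \ref{lem_banded}. For each $j$, the $m_j+1$ collinear shadows are joined in order by paths $q_1q_2\cup q_2q_3\cup q_3q_4$. The middle edge of such a path is the shadow of a finger tip, and the other two edges are band cores. The lower shadows and the band cores therefore form $n$ disjoint embedded arcs. We obtain a bridge trisection with parameters
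\[
(n+2m;\ n,\ (n+2m)-2m,\ n).
\]
Each step is explicit in terms of the words and signs, so the three tangles can be computed.
\end{proof}

\section{Undecidability}\label{sec_undecidable}

We now construct surfaces $S_w$ and $S_w^-$, indexed by words $w$, that differ only in the words of a fixed number of tubes. Proposition \ref{prop_group} shows that their groups are non-abelian when $w$ is nontrivial in a certain group $\Gamma$. Proposition \ref{prop_unknotted} shows that they are smoothly unknotted otherwise.

\subsection{The surfaces}

Borisov \cite{Borisov} found a group with $12$ relators and unsolvable word problem. By the embedding theorem of Higman, Neumann and Neumann \cite[Theorem IV.3.1]{LS}, it embeds in a group
\[
\Gamma=\langle \xi_1,\xi_2\mid r_1,\dots,r_{12}\rangle,
\]
whose word problem is then also unsolvable. Let $F(\cdot)$ denote the free group on the listed letters. In $F(a_1,a_2)\times F(a_3,a_4)$, let $H$ be the subgroup generated by
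\[
h_1=a_1a_3,\qquad h_2=a_2a_4,\qquad h_{2+j}=r_j(a_3,a_4)\quad(1\leq j\leq 12).
\]
Mihailova's lemma \cite[Section IV.4]{LS} says that $w(a_3,a_4)\in H$ if and only if $w=1$ in $\Gamma$.

Start with six trivial spheres, with meridians $y,a_1,\dots,a_5$. Attach $18$ positive tubes, given by the relations
\begin{equation}\label{eq_first}
a_i=a_ja_ia_j^{-1}\quad(i=1,2;\ j=3,4),\qquad y=h_j\,y\,h_j^{-1}\quad(1\leq j\leq 14).
\end{equation}
The result is an oriented surface $S'$ with six components. Its group is $\Lambda*\langle a_5\rangle$, where $\Lambda$ is the HNN extension of $F(a_1,a_2)\times F(a_3,a_4)$ with stable letter $y$ centralizing $H$.

Given a word $w$ in $\xi_1,\xi_2$, put
\[
\delta=w(a_3,a_4)\,y\,w(a_3,a_4)^{-1}y^{-1}.
\]
By Mihailova's lemma and Britton's lemma,
\begin{equation}\label{eq_delta}
\delta=1\text{ in }\Lambda\quad\Longleftrightarrow\quad w=1\text{ in }\Gamma .
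\end{equation}
For $1\leq k\leq 6$, define
\[
u_k=\prod_{i=1}^{20}\delta\,a_5^{\,20k+i}\,\delta\,a_5^{-(20k+i)} .
\]
Let $S_w$ be obtained from $S'$ by attaching five more positive tubes, given by
\begin{equation}\label{eq_second}
a_k=u_k\,y\,u_k^{-1}\qquad(1\leq k\leq 5).
\end{equation}
Let $S_w^-$ be obtained from $S_w$ by attaching one negative tube, given by
\begin{equation}\label{eq_third}
y=u_6\,y^{-1}u_6^{-1}.
\end{equation}

The surface $S_w$ is connected and orientable. It has $\chi(S_w)=12-2\cdot 23=-34$, so its genus is $18$. The surface $S_w^-$ is connected and non-orientable, with $\chi(S_w^-)=-36$. By Theorem \ref{thm_ribbon}, we can compute from $w$ a $52$-bridge tri-plane diagram of $S_w$ and a $54$-bridge tri-plane diagram of $S_w^-$.

\subsection{Deciding when they are knotted}

\begin{proposition}\label{prop_group}
If $w\neq 1$ in $\Gamma$, then $\Lambda$ embeds in the groups of $S_w$ and $S_w^-$. In particular, these groups are non-abelian.
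\end{proposition}

\begin{proof}
The group of $S_w^-$ is a quotient of the group of $S_w$, so it suffices to treat $S_w^-$. The elements $y,a_1,\dots,a_4$ have infinite order in $\Lambda$. We may therefore form the multiple HNN extension
\[
A=\langle \Lambda,t_1,t_2,t_3,t_4,t_6\mid t_kyt_k^{-1}=a_k\ (1\leq k\leq 4),\ \ t_6yt_6^{-1}=y^{-1}\rangle,
\]
which contains $\Lambda$. Let $B=A*\langle t_5\rangle$, and write $t=t_5$. Regard each $u_k$ as an element of $B$ by substituting $tyt^{-1}$ for $a_5$. Put $\rho_k=t_k^{-1}u_k$ for $1\leq k\leq 6$, and let $\overline{B}$ be the quotient of $B$ by these six relators.

Relations \eqref{eq_first}, \eqref{eq_second} and \eqref{eq_third} all hold in $\overline{B}$. So the map $\Lambda\to\overline{B}$ factors through the group of $S_w^-$, and it is enough to prove that $A$ embeds in $\overline{B}$. By \cite[Section V.9]{LS}, the factors of a free product embed in its quotient by a symmetrized set of relators satisfying $C'(1/6)$. We verify this condition for the symmetrized closure of the $\rho_k$.

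By \eqref{eq_delta} we have $\delta\neq1$. Each of the $20$ factors of $u_k$ thus has the eight-syllable normal form
\[
\delta\cdot t\cdot y^{e}\cdot t^{-1}\cdot\delta\cdot t\cdot y^{-e}\cdot t^{-1},\qquad e=20k+i .
\]
In the cyclic word $\rho_k$, the letter $t_k^{-1}$ merges with one syllable. This gives $t_k^{-1}\delta\neq 1$ if $k\neq5$, and $t^{-2}$ if $k=5$. Hence each cyclic word $\rho_k^{\pm1}$ has $160$ syllables.

Call a syllable from $A$ \defn{marked} if it follows a positive power of $t$. In each of the twelve cyclic words, every fourth syllable is marked, and each marked syllable is a power of $y$. Writing $e_i=20k+i$, their exponents in cyclic order are
\[
e_1,-e_1,e_2,-e_2,\dots,e_{20},-e_{20}\ \text{ in }\rho_k,\qquad
e_{20},-e_{20},\dots,e_1,-e_1\ \text{ in }\rho_k^{-1}.
\]
Among any three consecutive marked syllables, two adjacent ones have exponents of different absolute value. That ordered pair of absolute values determines both the cyclic word and the position in it.

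Suppose that two elements of the symmetrized set begin with a common piece of at least $16$ syllables. Discard the first and last syllables of the piece, which may be incomplete. What remains contains three consecutive marked syllables, together with the power of $t$ before each. So the two elements are the same cyclic word, read from the same syllable. Their first syllables also agree, so they are equal. Every piece therefore has at most $15<160/6$ syllables, as required.
\end{proof}

\begin{proposition}\label{prop_unknotted}
If $w=1$ in $\Gamma$, then $S_w$ and $S_w^-$ are smoothly unknotted.
\end{proposition}

\begin{proof}
By \eqref{eq_delta}, the element $\delta$ is trivial in the group of $S'$, and hence so is each $u_k$. The five cords in \eqref{eq_second} are therefore homotopic, in the complement of $S'$, to cords whose words are trivial in the free group $F(y,a_1,\dots,a_5)$. By Part 1 of Lemma \ref{lem_tubes}, the surface $S_w$ is isotopic to the surface determined by \eqref{eq_first} and the five relations $a_k=y$.

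Now attach these tubes in the opposite order. The five tubes with trivial words join the six spheres into an unknotted sphere. The remaining $18$ tubes are then attached to an unknotted sphere, so $S_w$ is unknotted by Part 2 of Lemma \ref{lem_tubes}. The surface $S_w^-$ is obtained from $S_w$ by attaching a tube, so it is unknotted as well.
\end{proof}

\begin{corollary}\label{cor_unknot}
For each $g\geq18$, neither smooth nor topological unknottedness is decidable for connected orientable surfaces of genus $g$ given by $(2g+16)$-bridge tri-plane diagrams.
\end{corollary}

\begin{proof}
Attach $g-18$ further positive tubes to $S_w$, each given by the relation $y=y$. This does not change the group. There are now $g+5$ tubes, so Theorem \ref{thm_ribbon} computes a diagram with $6+2(g+5)=2g+16$ bridges. If $w=1$ in $\Gamma$, the surface is smoothly unknotted by Proposition \ref{prop_unknotted} and Lemma \ref{lem_tubes}. If $w\neq1$, its group is non-abelian by Proposition \ref{prop_group}, so it is not even topologically unknotted. An algorithm for either problem would solve the word problem in $\Gamma$.
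\end{proof}

\begin{remark}
The same proof, applied to a two-generator group with $N$ relators and unsolvable word problem, gives undecidability in genus $N+6$ with $2N+28$ bridges.
\end{remark}

\begin{question}
What is the least bridge number for which unknottedness is undecidable?
\end{question}

\subsection{Bridge number and the invariant $\Lcal$}

\begin{corollary}\label{cor_bridge}
We have $\br(S_w)=37$ if and only if $w=1$ in $\Gamma$.
\end{corollary}

\begin{proof}
By \eqref{eq_chi}, every bridge trisection of $S_w$ has $b=c_1+c_2+c_3+34\geq37$. If equality holds, then each $c_i=1$ and the group is cyclic, so $w=1$ by Proposition \ref{prop_group}. Conversely, if $w=1$, then $S_w$ is an unknotted sphere with $18$ tubes attached. Theorem \ref{thm_ribbon} gives it a $37$-bridge trisection.
\end{proof}

\begin{corollary}\label{cor_KT}
We have $\Lcal(S_w^-)=0$ if and only if $w=1$ in $\Gamma$.
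\end{corollary}

\begin{proof}
If $\Lcal(S_w^-)=0$, then $S_w^-$ is unknotted by Theorem \ref{thm_BCTT}. Its group is then cyclic, and $w=1$ by Proposition \ref{prop_group}.

Suppose that $w=1$. Then $S_w^-$ is a connected sum of $38$ standard projective planes. Each summand has a $(2;1)$-bridge trisection, in which the three tangles have compressing curves that pairwise meet twice \cite{MZ17}. Summing these trisections in a chain gives a $(39;1)$-bridge trisection $\Tcal$ of $S_w^-$. It is minimal by \eqref{eq_chi}.

The $37$ curves along which the sums are taken bound once-punctured disks in all three tangles. They cut $\Sigma$ into $38$ spheres, each with four holes or punctures. Add the compressing curve of $T_{ij}$ in each of these pieces. This gives a pants decomposition $p_{ij}\in\mathcal{D}_{ij}$. One move in each piece takes $p_{ij}$ to $p_{ik}$, so
\[
d(p_{ij},p_{ik})\leq 38=b-c_i .
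\]
All three pairs $(p_{ij},p_{ik})$ are therefore efficient. Taking $p^i_{ij}=p^j_{ij}=p_{ij}$ shows that $\Lcal(\Tcal)=0$.
\end{proof}

\section{Upper bounds for the trisection genus of spun manifolds}

In this section the moving sensor disk is replaced by a moving point of a Heegaard surface. A \defn{$(g;k_1,k_2,k_3)$-trisection} of a closed $4$-manifold $X$ divides it into $1$-handlebodies of genera $k_1,k_2,k_3$ that meet along a surface of genus $g$. Each $k_i$ is at least the rank of $\pi_1(X)$, and $\chi(X)=2+g-k_1-k_2-k_3$. This gives the inequality of Chu and Tillmann \cite{CT}:
\begin{equation}\label{eq_CT}
g\geq\chi(X)-2+3\operatorname{rk}\pi_1(X).
\end{equation}

Let $Y_n=\#^n(S^1\times S^2)$. Suppose that $X$ has a handle decomposition with one $0$-handle, $n$ $1$-handles, $2$-handles along a link $L\subset Y_n$, $n'$ $3$-handles and one $4$-handle. Suppose also that $L$ lies in a spine of one handlebody of a genus $g$ Heegaard splitting of $Y_n$. Then $X$ has a $(g;n,g-|L|,n')$-trisection \cite[Section 2]{MZ18}.

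The next proposition is the analogue of Theorem \ref{thm_ribbon}. Aranda and Zupan \cite{AZ} give a related diagrammatic description of surgery on a loop.

\begin{proposition}\label{prop_double}
Let $Z$ be an orientable $5$-manifold built from one $0$-handle, $n$ $1$-handles and $m$ $2$-handles. Then $\partial Z$ has an $(n+2m;n,n,n)$-trisection.
\end{proposition}

\begin{proof}
Homotopic links in a $4$-manifold are isotopic, and $\pi_1SO(2)\to\pi_1SO(3)$ is onto. So let $K=K_1\cup\dots\cup K_m\subset Y_n$ be \emph{any} link representing the conjugacy classes of the attaching circles of $Z$. For suitable framings, the $4$-dimensional handlebody $W$ defined by $K$ satisfies $W\times I\cong Z$. Thus $\partial Z$ is the double of $W$. It has $2$-handles along $K$ and along a meridian $\mu_j$ of each $K_j$, and it has $n$ $3$-handles \cite[Section 4.6]{GS}.

Let $V\cup_F V'$ be a genus $n$ Heegaard splitting of $Y_n$, and choose disjoint short arcs $\beta_1,\dots,\beta_m$ in $F$. Consider an isotopy of $F$ that returns all $2m$ endpoints to their starting positions and drags one end of each $\beta_j$ around a prescribed loop. It carries the $\beta_j$ to disjoint embedded arcs $\alpha_j$. Push the interior of $\alpha_j$ into $V$ and that of $\beta_j$ into $V'$, and put $K_j=\alpha_j\cup\beta_j$. Since $\pi_1(F)\to\pi_1(Y_n)$ is onto, the loops can be chosen so that the $K_j$ represent the required classes.

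The arcs $\beta_j$ are boundary parallel in $V'$. Adding their neighborhoods to $V$ therefore gives a handlebody $V_1$ of a genus $n+m$ Heegaard splitting. The $K_j$ are isotopic to disjoint curves on $\partial V_1$, dual to the co-cores of the new handles. So $K$ lies in a spine of $V_1$.

Place $\mu_j$ just outside $V_1$, parallel to the boundary of the $j$th co-core, and join it to $V_1$ by a short vertical arc. Adding a neighborhood of this loop and arc to $V_1$ amounts to drilling a boundary parallel arc out of the complementary handlebody. Doing this for each $j$ gives a Heegaard splitting of genus $n+2m$ with $K\cup\mu_1\cup\dots\cup\mu_m$ in a spine of one side. The result follows from \cite{MZ18}.
\end{proof}

For a closed orientable $3$-manifold $M$, let $M^\circ$ be $M$ with an open ball removed. The \defn{spin} of $M$ is $S(M)=\partial(M^\circ\times D^2)$. It has $\chi(S(M))=2$ and $\pi_1(S(M))\cong\pi_1(M)$.

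The manifolds in the next lemma are among the examples of Boileau and Zieschang \cite{BZ}, whose rank is less than their Heegaard genus. Montesinos \cite{Montesinos} studied the reduction of their presentations by handle moves. We include the computation that we need.

\begin{lemma}\label{lem_BZ}
Let $M$ be an orientable Seifert manifold with base $S^2$ and exceptional fibers of orders $2,2,2,3$. Then $M^\circ\times D^2$ can be built from one $0$-handle, two $1$-handles and two $2$-handles.
\end{lemma}

\begin{proof}
Let $N$ be the exterior of the fiber of order $3$. It consists of three solid tori glued along two vertical annuli. So it has a handle decomposition with presentation
\[
\pi_1(N)=\langle s_1,s_2,s_3\mid s_1^2=s_2^2,\ s_1^2=s_3^2\rangle .
\]
The regular fiber $h=s_1^2$ is central, and $M^\circ$ is obtained from $N$ by attaching a $2$-handle along $(s_1s_2s_3)^3h^e$ for some integer $e$.

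Put $s=s_1$, $x=s_2s^{-1}$ and $u=x^{-1}s_3s^{-1}$. Write $[u,x]=uxu^{-1}x^{-1}$. In $\pi_1(N)$ we have
\[
sxs^{-1}=x^{-1},\qquad sus^{-1}=xu^{-1}x^{-1},\qquad s_1s_2s_3=ush,\qquad (us)^2=[u,x]\,h .
\]
Set $z=us^{2e+8}$. Since $h=s^2$ is central,
\[
(s_1s_2s_3)^3h^e=[u,x]\,us\,h^{e+4}=[z,x]\,z\,s .
\]

The elements $s,x,z$ form a basis of $F(s_1,s_2,s_3)$. Slide the $1$-handles of $N\times D^2$ to realize this basis. The boundary of $N\times D^2$ is a $4$-manifold with fundamental group $\pi_1(N)$. We may therefore isotope the last attaching circle so that it reads $[z,x]zs$ and runs over the $1$-handle $s$ exactly once. Cancelling this pair of handles proves the lemma.
\end{proof}

\begin{corollary}\label{cor_spun}
For every $k\geq1$, infinitely many closed orientable $3$-manifolds have Heegaard genus $3k$ and a spin of trisection genus $6k$.
\end{corollary}

\begin{proof}
By \cite[Theorem 1.1]{BZ}, infinitely many of the manifolds in Lemma \ref{lem_BZ} have Heegaard genus $3$ and fundamental group of rank $2$. Let $M$ be the connected sum of $k$ copies of one of them. Then $M$ has Heegaard genus $3k$ by Haken's additivity theorem, and $\pi_1(M)$ has rank $2k$ by Grushko's theorem. Different choices of summand give different manifolds, by uniqueness of the prime decomposition.

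The manifold $M^\circ\times D^2$ is a boundary sum of $k$ of the handlebodies in Lemma \ref{lem_BZ}. It thus has $2k$ $1$-handles and $2k$ $2$-handles, and Proposition \ref{prop_double} gives a trisection of $S(M)$ of genus $6k$. By \eqref{eq_CT}, there is none of smaller genus.
\end{proof}

\end{document}
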